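\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Hilbert Pairs of Wavelets with Exponential Accuracy]{Compactly Supported Hilbert Pairs of Orthogonal Wavelets with Exponential Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

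\begin{abstract}
The dual tree complex wavelet transform and the wavelet approach to entanglement renormalization both require two compactly supported orthogonal wavelets, one of which is close to the Hilbert transform of the other. Computations have indicated that the error can be exponentially small in the length of the support. In this paper we shall prove this, and show that no faster rate is possible. The estimate holds in operator norm, uniformly over all scales, for wavelets of any prescribed finite smoothness. It covers the filters of Selesnick, which we show to exist with minimal length for all orders, and a Chebyshev family for which we obtain a smaller bound. Consequently, the ground state of the half-filled critical fermion chain is approximated within $\gep$, at all distances simultaneously, by a scale invariant circuit of depth $O(\log(1/\gep))$ per layer. This order of depth is optimal among number conserving Gaussian circuits. A mean square version holds at every filling.
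\end{abstract}

\maketitle

\section{Introduction and Motivations}

The dual tree complex wavelet transform \cite{K,SBK} obtains its directionality from a complex wavelet whose frequency spectrum lies almost entirely on the positive half line. The same kind of wavelet was later used in \cite{HSW,WSSW} to build quantum circuits for critical ground states. In both subjects the basic quantitative question is how well the frequencies can be separated by filters of a given length. In this paper we shall show that the answer is exponential in the length.

Let us first fix the notation. We write $\wh f(\xi):=\int_\R f(x)e^{-ix\xi}dx$ and $f_{j;k}:=2^{j/2}f(2^j\cdot-k)$. A function $\psi$ is an orthogonal wavelet if $\{\psi_{j;k}\}_{j,k\in\Z}$ is an orthonormal basis of $L_2(\R)$. For a sequence $a$ on $\Z$, we put $\pa(z):=\sum_k a(k)z^k$ and $\wh a(\xi):=\pa(e^{-i\xi})$. A finitely supported filter $a$ is orthogonal if $|\wh a(\xi)|^2+|\wh a(\xi+\pi)|^2=1$. If in addition $\wh a(0)=1$, we associate with it
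\begin{equation}\label{assoc}
\wh b(\xi):=e^{-i\xi}\,\ol{\wh a(\xi+\pi)},\qquad
\wh\phi(\xi):=\prod_{j=1}^\infty\wh a(2^{-j}\xi),\qquad
\wh\psi(2\xi):=\wh b(\xi)\wh\phi(\xi).
\end{equation}
The Hilbert transform is given by $\wh{Hf}(\xi):=-i\sgn(\xi)\wh f(\xi)$.

Let $\psi^1,\psi^2$ be real-valued orthogonal wavelets. Then $\psi^p:=(\psi^1+i\psi^2)/2$ and its complex conjugate generate a tight frame, and
\[
\|\psi^2-H\psi^1\|_{L_2(\R)}^2=\frac4\pi\int_{-\infty}^0|\wh{\psi^p}(\xi)|^2d\xi .
\]
Thus frequency separation means that $\psi^2\approx H\psi^1$. A stronger requirement is that $H$ be close in operator norm to the unitary operator $\cU$ defined by
\[
\cU\psi^1_{j;k}:=\psi^2_{j;k},\qquad j,k\in\Z .
\]
Selesnick \cite{S1} showed that $\psi^2=H\psi^1$ if the two low-pass filters $a_1,a_2$ differ by half a sample, that is, if
\begin{equation}\label{Delta}
\Delta(\xi):=\wh{a_2}(\xi)-e^{-i\xi/2}\wh{a_1}(\xi),\qquad \xi\in[-\pi,\pi],
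\end{equation}
vanishes. This cannot happen for finitely supported filters. In \cite{S2} he proposed filters with $2(K+L)$ coefficients, $K$ vanishing moments, and a zero of $\Delta$ of order $2L+1$ at the origin. They exist provided that the minimal solution of a certain Bezout equation is nonnegative. Achard, Clausel, Gannaz and Roueff \cite{ACGR} found the exact phase relation between the two wavelets and proved that such filters exist when their length is not restricted. For the minimal length, nonnegativity was checked numerically.

We now recall the second motivation. Entanglement renormalization (MERA, \cite{V}) builds a quantum state on a chain one scale at a time, by inserting new sites and applying a local circuit. Evenbly and White \cite{EW} related such circuits to wavelets. Haegeman et al.\ \cite{HSW} and Witteveen et al.\ \cite{WSSW} bounded the error of correlation functions of free fermions in terms of $\Delta$ and of bounds on the refinable functions. For Selesnick's filters these quantities were evaluated numerically and $\Delta$ was seen to decay exponentially. Accuracy that is exponential in the depth is also the premise of the proposal of Kim and Swingle \cite{KS}. This leads to three questions, which to our knowledge have remained open:

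\begin{enumerate}
\item[Q1:] Do Selesnick's filters of minimal length exist for all $K$ and $L$?
\item[Q2:] How small can $\|\psi^2-H\psi^1\|_{L_2(\R)}$ be for orthogonal wavelets with supports of length $N$? In particular, can it be exponentially small in $N$?
\item[Q3:] Can the ground state of a critical fermion chain be approximated within $\gep$ by a scale invariant circuit of depth $O(\log(1/\gep))$ per layer?
\end{enumerate}

Related questions arise in the approach of Han, Mo and Zhao \cite{HMZ} to directional complex tight framelets. They measure frequency separation by the size of a filter on the wrong half of the unit circle. They observe that perfect reconstruction prescribes only a positive semidefinite matrix of Laurent polynomials, and they spend the freedom left in its factorization on this leakage. For a single orthogonal low-pass filter they prove a lower bound on the leakage, which equals $1/2$ at $\xi=\pi/2$ (\cite[Theorems 1 and 2]{HMZ}). We consider a similar leakage for two orthogonal filters, taken as different spectral factors of one positive polynomial. Here $\Delta$ is the restriction of $\pa_2(\zeta^2)+\zeta\pa_1(\zeta^2)$ to the left half of the unit circle. We shall see that placing zeros on this half circle reduces the leakage and, at the same time, guarantees the positivity needed for orthogonality.

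The following result answers Q1 and gives the upper bound in Q2. By $T_L$ we denote the Chebyshev polynomial of degree $L$.

\begin{theorem}\label{thm:main}
Let $K,L\in\N$ and $n:=K+L$. Let $p$ be a real polynomial of degree $L$ with all its zeros in $[-1,0)$, and define
\begin{equation}\label{rp}
r(p):=\frac{|p(1)|\,\max_{-1\le u\le0}|p(u)|}{|p(1/\sqrt2)|^2}.
\end{equation}
Then Algorithm~\ref{alg} yields real-valued orthogonal wavelets $\psi^1,\psi^2$ supported in $[1-n,n]$. They have $K$ vanishing moments, belong to $C^m(\R)$ if $K>5(m+1)$, and satisfy
\begin{equation}\label{main:est}
\|\psi^2-H\psi^1\|_{L_2(\R)}\le\|\cU-H\|\le600\,r(p).
\end{equation}
In particular,
\begin{enumerate}
\item[(i)] for $p(u)=(1+u)^L$ one obtains Selesnick's filters of minimal length, and $r(p)=(12-8\sqrt2)^L<0.687^L$;
\item[(ii)] for $p(u)=T_L(2u+1)$ one has $r(p)\le4\cdot0.275^L$.
\end{enumerate}
\end{theorem}

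The rate cannot be better than exponential, even if the second function is not required to be a wavelet.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. If $N\ge1$, $\psi$ is an orthogonal wavelet, $g\in L_2(\R)$, and each of $\psi$ and $g$ is supported in an interval of length $N$, then $\|g-H\psi\|_{L_2(\R)}\ge e^{-CN}$.
\end{theorem}

Taking $K=1$ in Theorem~\ref{thm:main}(ii), we see that the least error in Q2 lies between $e^{-CN}$ and $O(0.525^N)$.

To state our answer to Q3, we describe free fermion states by their one-particle density matrices, which are operators on $l_2(\Z)$. The ground state of the nearest neighbor hopping chain at filling $\nu\in[0,1]$ corresponds to the projection
\[
\wh{\Pi_\nu v}(\xi):=\chi_{[-\pi\nu,\pi\nu]}(\xi)\,\wh v(\xi),\qquad \xi\in[-\pi,\pi].
\]
An operator is periodic if it commutes with the shift by some $q\in\N$. A \emph{round} is a periodic unitary operator that is a direct sum of blocks acting on one site or on two neighboring sites. A \emph{layer of depth $D$} is a map
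\begin{equation}\label{layer}
\Phi(X):=W(X\oplus Y)W^*,
\end{equation}
where $W$ is a product of $D$ rounds. Here $X$ acts on the even sites, identified with $\Z$, and $Y$ is a fixed periodic diagonal matrix on the odd sites with entries in $\{0,1\}$. In physical terms, $\Phi$ inserts empty or filled sites and applies a circuit of $D$ rounds of number conserving Gaussian gates. For an operator $X$ of period $q$, we define the mean square norm by $\|X\|_*^2:=\frac1q\sum_{x=1}^q\|X\delta_x\|^2$.

\begin{theorem}\label{thm:mera}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $L\in\N$ there is a layer $\Phi$ of depth at most $3L+5$ such that, for every bounded $X$, the iterates $\Phi^J(X)$ converge strongly to one and the same projection $\Pi$, and
\[
\|\Pi-\Pi_{1/2}\|\le1200\cdot0.275^L .
\]
\item[(ii)] For every $m\in\N$ there are three layers of depth at most $6m+2$ such that, for every $\nu\in[0,1]$, some sequence $\Phi_0,\Phi_1,\ldots$ of them satisfies
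\[
\|\Phi_0\circ\cdots\circ\Phi_{J-1}(0)-\Pi_\nu\|_*\le14(\sqrt3/2)^m+2^{-J/2},\qquad\forall\,J\in\N .
\]
\item[(iii)] There is an absolute constant $c>0$ such that
\[
\|\Phi(X)-\Pi_\nu\|\ge\big(c\min(\nu,1-\nu)\big)^{2D}
\]
for every layer $\Phi$ of depth $D\ge1$, every bounded $X$ and every $\nu$. If $X$ is periodic, the same bound holds for $\|\cdot\|_*$.
\end{enumerate}
\end{theorem}

By Wick's formula, a normally ordered $2k$-point function of normalized modes is a matrix entry of the $k$th exterior power of the density matrix. Hence, in item (i), every such function has error at most $k\|\Pi-\Pi_{1/2}\|$, wherever the modes are located and however widely they are spread. After grouping sites, a layer of depth $D$ becomes a MERA layer of bond dimension $2^{O(D)}$ (see \cite{HSW,KS}). So a bond dimension polynomial in $1/\gep$ suffices for accuracy $\gep$.

We shall prove Theorem~\ref{thm:lower} in Section~2. In Section~3 we shall construct the filters and estimate $\Delta$. In Section~4 we shall show that the errors made at different scales do not accumulate, and deduce Theorem~\ref{thm:main}. Section~5 contains the proof of Theorem~\ref{thm:mera} and several examples, including the critical Ising chain. We do not determine the best constants in the exponents, and we do not treat interacting models or lower bounds for non-Gaussian circuits.

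\section{A Lower Bound for Frequency Separation of Orthogonal Wavelets}

In this section we shall prove Theorem~\ref{thm:lower}. An orthogonal wavelet must have some energy at bounded frequencies, and this energy can be recovered from its Hilbert transform outside its support. Exponential lower bounds of a similar kind for the truncated Hilbert transform, in terms of derivatives of the function, appear in \cite{APS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every orthogonal wavelet satisfies $\sum_{j\in\Z}|\wh\psi(2^j\xi)|^2=1$ a.e.\ (see \cite{HW}). Hence $\int_\R|\wh\psi(\xi)|^2|\xi|^{-1}d\xi=2\ln2$, and in particular $\wh\psi(0)=0$. Since $\int_\R|\wh\psi|^2=2\pi$, the region $|\xi|>2\pi$ contributes at most $1$ to the first integral. From now on we use only $|\wh\psi|$ and $\|\psi\|_{L_2(\R)}=1$. So we may translate $\psi$ and $g$ together and assume that $\psi$ is supported in $[-N/2,N/2]$. Then $|\wh\psi(\xi)|\le N^{3/2}|\xi|$, and therefore
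\begin{equation}\label{lowfreq}
\frac13\le\int_{-2\pi}^{2\pi}\frac{|\wh\psi(\xi)|^2}{|\xi|}d\xi\le4\pi N^{3/2}\max_{|\xi|\le2\pi}|\wh\psi(\xi)| .
\end{equation}

Put $f(t):=(N/2)^{1/2}\psi(Nt/2)$, which has norm one and is supported in $[-1,1]$. After the same rescaling, $g$ vanishes on one of the intervals $[2,3]$ and $[-3,-2]$, which we call $I$. The function
\[
F(z):=\frac1\pi\int_{-1}^1\frac{f(t)}{z-t}dt
\]
is holomorphic off $[-1,1]$, including at infinity, and equals $Hf$ on $I$. Moreover, $|F|\le1$ for $|z|\ge3/2$ and $|F'|\le1$ on $I$. Let $\eta:=\max_I|F|$. Then $|F|\ge\eta/2$ on a subinterval of $I$ of length $\eta/2$, so that
\begin{equation}\label{eta}
\|g-H\psi\|_{L_2(\R)}^2\ge\|F\|_{L_2(I)}^2\ge\eta^3/8 .
\end{equation}
We apply the two constants theorem in the domain $(\{|z|>3/2\}\cup\{\infty\})\setminus I$. It gives $|F|\le\eta^\alpha$ on the circle $|z|=4$, where the absolute constant $\alpha>0$ is the minimum on this circle of the harmonic measure of $I$. By Cauchy's formula,
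\[
|\wh f(\omega)|=\frac12\Big|\oint_{|z|=4}F(z)e^{-i\omega z}dz\Big|\le4\pi e^{4|\omega|}\eta^\alpha,\qquad\omega\in\R .
\]
Since $\wh\psi(\xi)=(N/2)^{1/2}\wh f(N\xi/2)$, it follows from \eqref{lowfreq} that $1\le48\pi^2N^2e^{4\pi N}\eta^\alpha$. Together with \eqref{eta}, this proves the theorem.
\end{proof}

\section{Structure of Finitely Supported Hilbert Pairs of Orthogonal Filters}

We look for real filters with $|\wh{a_1}|=|\wh{a_2}|$, so that there is only one orthogonality condition. This says that the matrix with rows $(\pa_1(z),\pa_2(z))$ and $(\pa_2(z^{-1}),\pa_1(z^{-1}))$ has determinant zero. As in \cite[Lemma~5]{HMZ}, removing the greatest common factor $\pc$ gives $\pa_1=\pc\pd_1$ and $\pa_2=\pc\pd_2$, where $\pd_2$ is the reversal of $\pd_1$ up to a monomial. This is the common factor form of \cite{S2}. We use $\pd_1,\pd_2$ for frequency separation and $\pc$ for orthogonality.

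\begin{algorithm}\label{alg}
Let $K,L,n,p$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(S1)] Define polynomials $\pd,\pd_1,\pd_2$ and $s$ by
\begin{gather*}
\pd(\zeta):=\zeta^L(1+\zeta)\,p\Big(\frac{\zeta+\zeta^{-1}}2\Big)=\pd_2(\zeta^2)+\zeta\pd_1(\zeta^2),\\
s(u^2):=\tfrac12\big[(1+u)p(u)^2+(1-u)p(-u)^2\big];
\end{gather*}
\item[(S2)] Put $A(y):=y^Ks(y)$ and find the polynomial $R$ of degree less than $n$ with
\begin{equation}\label{bezout}
A(y)R(1-y)+A(1-y)R(y)=1;
\end{equation}
\item[(S3)] Choose any real polynomial $\pq$ of degree less than $n$ such that $|\pq(e^{-i\xi})|^2=R(\sin^2(\xi/2))$ and $\pq(1)p(1)>0$;
\item[(S4)] Put $\pc(z):=z^{1-n}\big(\frac{1+z}2\big)^K\pq(z)$ and $\pa_\ell:=\pc\,\pd_\ell$ for $\ell=1,2$. Define $b_\ell,\phi^\ell,\psi^\ell$ from $a_\ell$ by \eqref{assoc}.
\end{enumerate}
\end{algorithm}

This section is devoted to the following result.

\begin{theorem}\label{thm:filter}
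All steps of Algorithm~\ref{alg} can be carried out. The filters $a_1,a_2$ are real, orthogonal and supported in $[1-n,n]$, with $\wh{a_\ell}(0)=1$. They satisfy
\begin{align}
|\wh{a_\ell}(\xi)|^2&\le\tfrac12\sin^{2K}\xi, &&\pi/2\le|\xi|\le\pi,\label{stop}\\
|\Delta(\xi)|&\le\tfrac65\,r(p)\,|\sin\xi|, &&|\xi|\le\pi.\label{delay}
\end{align}
\end{theorem}

The proof rests on two auxiliary results. The first one converts the location of the zeros of $p$ into information on $s$. It is an instance of the Hermite--Biehler theorem.

\begin{lemma}\label{lem:zeros}
The polynomial $s$ has the form $s(y)=\lambda\prod_{k=1}^L(y+t_k)$ with $\lambda,t_1,\ldots,t_L>0$.
\end{lemma}

\begin{proof}
The polynomial $G(u):=(1+u)p(u)^2$ is a positive multiple of $\prod_{j=1}^{2L+1}(u+r_j)$ with all $r_j>0$. For real $\tau$ we have
\[
s(-\tau^2)=\operatorname{Re}G(i\tau)=|G(i\tau)|\cos\Big(\sum_{j=1}^{2L+1}\arctan\frac\tau{r_j}\Big).
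\]
As $\tau$ runs through $[0,\infty)$, the sum increases from $0$ towards $(L+\frac12)\pi$. So $s$ has $L$ distinct negative zeros. Since $\deg s\le L$ and $s(0)>0$, the claim follows.
\end{proof}

The second one solves \eqref{bezout}. Positivity of the minimal solution for such prescribed zeros goes back to Micchelli \cite{M}. We also need the upper bound \eqref{Rbound}, and we obtain both from an integral formula.

\begin{lemma}\label{lem:bezout}
Let $A(y)=\lambda\prod_{k=1}^n(y+t_k)$ with $\lambda>0$ and $t_1,\ldots,t_n\ge0$. Then \eqref{bezout} has exactly one polynomial solution $R$ of degree less than $n$. It is positive on $(0,\infty)$, and
\begin{equation}\label{Rbound}
R(1-y)\le\frac{A(1-y)}{2A(1/2)^2},\qquad0\le y\le1/2 .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness holds because $A(y)$ and $A(1-y)$ are coprime. By homogeneity we may assume $\lambda=1$. Let $f$ be the convolution of the $n$ functions $e^{-(1/2+t_k)x}\chi_{[0,\infty)}(x)$. Then $f>0$ on $(0,\infty)$ and
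\[
\int_\R e^{-(y-1/2)x}f(x)dx=\frac1{A(y)},\qquad y>0 .
\]
By partial fractions, on $(0,\infty)$ the function $f$ is a linear combination of the functions $x^je^{-(1/2+t)x}$, where $-t$ is a zero of $A$ of multiplicity greater than $j$. The autocorrelation $w(x):=\int_\R f(x+v)f(v)dv$ is positive and even. By the binomial formula, on $(0,\infty)$ it is a linear combination of the same functions. Consequently,
\begin{equation}\label{Rformula}
R(y):=A(y)\int_0^\infty e^{-(y-1/2)x}w(x)dx,\qquad y>0,
\end{equation}
is a polynomial of degree less than $n$, and it is positive for $y>0$. Since $w$ is even, for $0<y<1$ we have
\[
\frac{R(y)}{A(y)}+\frac{R(1-y)}{A(1-y)}=\int_\R e^{-(y-1/2)x}w(x)dx=\frac1{A(y)A(1-y)},
\]
which is \eqref{bezout}. At $y=1/2$ this shows that $R/A$ takes the value $1/(2A(1/2)^2)$. By \eqref{Rformula}, $R/A$ is decreasing on $(0,\infty)$, and \eqref{Rbound} follows.
\end{proof}

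\begin{proof}[Proof of Theorem~\ref{thm:filter}]
By Lemmas~\ref{lem:zeros} and~\ref{lem:bezout}, the polynomial $R$ exists and is nonnegative on $[0,1]$. So $\pq$ exists by the Fej\'er--Riesz lemma. Since $\deg\pd_\ell\le L$, the filters are supported in $[1-n,n]$.

For $|\xi|\le\pi$, write $\zeta:=e^{-i\xi/2}$, $z:=\zeta^2$, $u:=\cos(\xi/2)\in[0,1]$ and $y:=u^2$. The identity $\pd(\zeta)=\zeta^{2L+1}\pd(\zeta^{-1})$ gives $\pd_1(z)=z^L\pd_2(z^{-1})$, and hence $|\pd_1(z)|=|\pd_2(z)|$. Since $|\pd(\pm\zeta)|^2=2(1\pm u)p(\pm u)^2$, the parallelogram law yields $|\pd_\ell(z)|^2=s(y)$. Also $|\pc(z)|^2=y^KR(1-y)$. Therefore
\[
|\wh{a_1}(\xi)|^2=|\wh{a_2}(\xi)|^2=A(y)R(1-y),
\]
and \eqref{bezout} says that both filters are orthogonal. They vanish at $\pi$, so $|\wh{a_\ell}(0)|=1$. As $\pd_\ell(1)=p(1)$, the sign chosen in (S3) gives $\wh{a_\ell}(0)=1$.

Suppose that $\pi/2\le|\xi|\le\pi$, that is, $y\le1/2$. Since $4y(1-y)=\sin^2\xi$, the bound \eqref{Rbound} becomes
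\begin{equation}\label{cbound}
|\pc(z)|^2\le\frac{s(1-y)}{2s(1/2)^2}\sin^{2K}\xi .
\end{equation}
By Lemma~\ref{lem:zeros} we have $s(y)s(1-y)\le s(1/2)^2$. Multiplying \eqref{cbound} by $s(y)$, we obtain \eqref{stop}.

It remains to prove \eqref{delay}. By \eqref{Delta} we have $\Delta(\xi)=\pc(z)\pd(-\zeta)$, so that
\[
|\Delta(\xi)|^2=2(1-u)\,p(-u)^2\,|\pc(z)|^2 .
\]
Put $\gamma:=1/\sqrt2$. The polynomial $s$ is increasing on $[0,1]$, with $s(1)=p(1)^2$ and $s(1/2)\ge\frac12(1+\gamma)p(\gamma)^2$. We consider two cases.

Case 1: $y\le1/2$. By \eqref{cbound} and $K\ge1$,
\[
|\Delta(\xi)|\le\frac{|p(-u)|\sqrt{s(1)}}{s(1/2)}|\sin\xi|\le\frac2{1+\gamma}\,r(p)|\sin\xi| .
\]

Case 2: $y\ge1/2$. Then $|\pc(z)|^2=|\wh{a_1}(\xi)|^2/s(y)\le1/s(1/2)$ and
\[
1-u=\frac{\sin^2\xi}{4u^2(1+u)}\le\frac{\sin^2\xi}{2(1+\gamma)} .
\]
Using $|p(\gamma)|\le|p(1)|$, we get
\[
|\Delta(\xi)|\le\frac{\sqrt2\,|p(-u)|}{(1+\gamma)|p(\gamma)|}|\sin\xi|\le\frac{\sqrt2}{1+\gamma}\,r(p)|\sin\xi| .
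\]
Since $2/(1+\gamma)<6/5$, this proves \eqref{delay}.
\end{proof}

\section{Approximation of the Hilbert Transform at All Scales}

In this section we shall pass from filters to wavelet bases. Simply adding the errors of the individual scales gives a bound that grows with the number of scales. We avoid this by using the factor $|\sin\xi|$ in \eqref{delay}.

For a bounded $2\pi$-periodic symbol $\wh h$, the subdivision operator on $l_2(\Z)$ is defined by $\wh{\cS_hv}(\xi):=\sqrt2\,\wh h(\xi)\wh v(2\xi)$. We abbreviate $S_\ell:=\cS_{a_\ell}$ and $B_\ell:=\cS_{b_\ell}$. For an orthogonal filter $a_\ell$, these are isometries with $S_\ell S_\ell^*+B_\ell B_\ell^*=I$. Let $M$ and $\Lambda$ be the Fourier multipliers on $l_2(\Z)$ with symbols
\[
\mu(\xi):=\frac{1-e^{i\xi}}{|1-e^{i\xi}|}=-ie^{i\xi/2}\sgn(\sin(\xi/2))\qquad\text{and}\qquad|\sin(\xi/2)|^{1/2},
\]
respectively. The unitary operator $M$ is a discrete Hilbert transform. The discrete counterpart of $\cU$ is
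\[
U:=\sum_{j=0}^\infty S_2^jB_2B_1^*(S_1^*)^j .
\]

\begin{theorem}\label{thm:scales}
Let $a_1,a_2$ be finitely supported orthogonal filters that satisfy $\wh{a_\ell}(0)=1$ and \eqref{stop} with $K=1$. Suppose that $|\Delta(\xi)|\le\gep|\sin\xi|$ on $[-\pi,\pi]$. Then $\psi^1,\psi^2$ are orthogonal wavelets, the series for $U$ converges strongly to a unitary operator, and
\[
\|U-M\|\le480\,\gep,\qquad\|\cU-H\|\le480\,\gep .
\]
\end{theorem}

We first establish a square function estimate whose constant does not depend on the length of the filter.

\begin{lemma}\label{lem:square}
Let $a$ be an orthogonal filter satisfying \eqref{stop} with $K=1$. Put $S:=\cS_a$ and $B:=\cS_b$. Then
\begin{equation}\label{square}
\Big(\sum_{j=0}^\infty\|\Lambda(S^*)^jv\|^2\Big)^{1/2}\le15\|v\|,\qquad\forall\,v\in l_2(\Z).
\end{equation}
Moreover, $l_2(\Z)$ is the orthogonal sum of the ranges of $S^jB$, $j\ge0$, and $(S^*)^j\to0$ strongly.
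\end{lemma}

\begin{proof}
Let $|\xi|\le\pi/2$ and $x:=\sin^2(\xi/2)\le1/2$. By \eqref{stop} we have $|\wh a(\xi+\pi)|^2\le2x(1-x)$. Hence
\begin{align*}
|\wh a(\xi)|^2\sin^2\tfrac\xi2+|\wh a(\xi+\pi)|^2\cos^2\tfrac\xi2
&=x+(1-2x)|\wh a(\xi+\pi)|^2\\
&\le x+2x(1-x)(1-2x)\le3x(1-x)=\tfrac34\sin^2\xi .
\end{align*}
By $\pi$-periodicity the resulting inequality holds for all $\xi$. The Cauchy--Schwarz inequality now gives
\[
|\wh a(\xi)|^2|\sin\tfrac\xi2|+|\wh a(\xi+\pi)|^2|\cos\tfrac\xi2|\le\tfrac{\sqrt3}2|\sin\xi| .
\]
Integrating against $|\wh v(2\xi)|^2$, we obtain $\|\Lambda Sv\|\le\kappa\|\Lambda v\|$ for all $v$, where $\kappa:=(3/4)^{1/4}$.

Put $v_j:=(S^*)^jv$ and $w_j:=B^*v_j$. Then $v_j=Sv_{j+1}+Bw_j$ and $\sum_j\|w_j\|^2\le\|v\|^2$. Therefore $\|\Lambda v_j\|\le\kappa\|\Lambda v_{j+1}\|+\|w_j\|$. Since the $v_j$ are bounded, iteration yields
\begin{equation}\label{iterate}
\|\Lambda v_j\|\le\sum_{k=0}^\infty\kappa^k\|w_{j+k}\| .
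\end{equation}
Young's inequality and $(1-\kappa)^{-1}<15$ give \eqref{square}.

The ranges of the isometries $S^jB$ are mutually orthogonal because $B^*S=0$. If $v$ is orthogonal to all of them, then all $w_j$ vanish. So $\Lambda v=0$ by \eqref{iterate}, and $v=0$. Thus these ranges span $l_2(\Z)$, and $\|v_J\|^2=\|v\|^2-\sum_{j<J}\|w_j\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
By Lemma~\ref{lem:square}, $U$ is well defined and unitary. We begin with a single scale, where the intertwining relations are those of \cite{HSW}. For $0<|\xi|<\pi$ we have $\mu(2\xi)=e^{i\xi/2}\mu(\xi)$, and hence
\[
\mu(\xi)\wh{a_1}(\xi)-\wh{a_2}(\xi)\mu(2\xi)=-\mu(2\xi)\Delta(\xi).
\]
For $0<\xi<2\pi$ we have $\mu(\xi)=e^{i(\xi-\pi)/2}$, and hence
\[
\mu(\xi)\wh{b_1}(\xi)-\wh{b_2}(\xi)=-e^{-i\xi}\,\ol{\Delta(\xi-\pi)} .
\]
Thus each of the operators
\[
E_a:=MS_1-S_2M,\qquad E_b:=MB_1-B_2
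\]
is of the form $\cS_h$ with $|\wh h(\xi)|\le\gep|\sin\xi|$. Since $|\sin\xi|\le\sqrt2\,|\sin\xi|^{1/2}|\sin(\xi/2)|^{1/2}$, the Cauchy--Schwarz inequality shows that, for $E\in\{E_a,E_b\}$,
\begin{equation}\label{Ebound}
\|E\|\le\sqrt2\,\gep\qquad\text{and}\qquad|\la Ev,v'\ra|\le2\gep\|\Lambda v\|\,\|\Lambda v'\| .
\end{equation}
It follows from $S_1S_1^*+B_1B_1^*=I$ that
\begin{equation}\label{onestep}
M=S_2MS_1^*+B_2B_1^*+E_aS_1^*+E_bB_1^* .
\end{equation}
We substitute \eqref{onestep} repeatedly into its own first term. The remainder $S_2^JM(S_1^*)^J$ tends to zero strongly by Lemma~\ref{lem:square}. With $v_j:=(S_1^*)^jv$, $w_j:=B_1^*v_j$ and $v_j':=(S_2^*)^jv'$, we obtain
\[
\la(M-U)v,v'\ra=\sum_{j=0}^\infty\la E_av_{j+1}+E_bw_j,v'_j\ra .
\]
By \eqref{Ebound} and \eqref{square}, the modulus of this sum is at most
\[
2\gep\sum_{j=0}^\infty\big(\|\Lambda v_{j+1}\|+\|w_j\|\big)\|\Lambda v_j'\|\le2\gep\cdot16\cdot15\,\|v\|\|v'\| .
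\]
This proves $\|U-M\|\le480\gep$.

We now turn to $L_2(\R)$. By \eqref{stop} and orthogonality, $\wh{a_\ell}$ has no zero on $[-\pi/2,\pi/2]$. By Cohen's criterion (\cite[Section~6.3]{D}), the shifts of $\phi^\ell$ are orthonormal and $\psi^\ell$ is an orthogonal wavelet. Define isometries $V_J^\ell v:=\sum_kv(k)\phi^\ell_{J;k}$. The refinement equations give $V_J^\ell S_\ell^jB_\ell\delta_k=\psi^\ell_{J-1-j;k}$. So, for $f,g\in L_2(\R)$ and $J\to\infty$,
\[
\la U(V_J^1)^*f,(V_J^2)^*g\ra=\sum_{j<J}\sum_{k\in\Z}\la f,\psi^1_{j;k}\ra\la\psi^2_{j;k},g\ra\to\la\cU f,g\ra .
\]
If $\wh f$ and $\wh g$ have compact support, then for large $J$ we have
\[
\la M(V_J^1)^*f,(V_J^2)^*g\ra=\frac1{2\pi}\int_\R\big(\mu\,\ol{\wh{\phi^1}}\,\wh{\phi^2}\big)(2^{-J}\xi)\,\wh f(\xi)\ol{\wh g(\xi)}d\xi .
\]
This tends to $\la Hf,g\ra$ by dominated convergence. Such $f,g$ are dense, and so $\|\cU-H\|\le\|U-M\|$.
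\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The estimate \eqref{main:est} follows from Theorems~\ref{thm:filter} and~\ref{thm:scales} with $\gep=\frac65r(p)$. Both $a_\ell$ and $b_\ell$ are supported in $[1-n,n]$, and hence so is $\psi^\ell$. The factor $(1+z)^K$ of $\pa_\ell$ gives $K$ vanishing moments.

For the smoothness we follow the argument used for the Daubechies wavelets in \cite[Section~7.1]{D}. Define $F(x):=1/(1-x)$ on $[0,1/2]$ and $F(x):=4x$ on $[1/2,1]$. By \eqref{stop} and $|\wh{a_\ell}|\le1$,
\[
|\wh{a_\ell}(\xi)|^2\le\cos^{2K}(\xi/2)\,F(\sin^2(\xi/2))^K .
\]
We have $F\le3$ on $[0,3/4]$. If $x>3/4$, then $x':=4x(1-x)<3/4$ and
\[
F(x)F(x')\le\max\big(8,\,64x^2(1-x)\big)\le9 .
\]
Let $2^{J-1}<|\xi|\le2^J$ with $J\in\N$, and put $x_j:=\sin^2(2^{-j-1}\xi)$, so that $x_{j-1}=4x_j(1-x_j)$. Pairing each factor larger than $3$ with its predecessor, we get $\prod_{j=1}^JF(x_j)\le4\cdot3^{J-1}$. The product over $j>J$ is bounded by an absolute constant, and $|\prod_{j\ge1}\cos(2^{-j-1}\xi)|\le2/|\xi|$. Hence
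\[
|\wh{\phi^\ell}(\xi)|\le C_K|\xi|^{-K(1-\log_2\sqrt3)}\le C_K|\xi|^{-K/5},\qquad|\xi|>1 .
\]
Thus $\phi^\ell$ and $\psi^\ell$ belong to $C^m(\R)$ if $K>5(m+1)$.

In item (i) we have $\pd(\zeta)=2^{-L}(1+\zeta)^{2L+1}$. So $\pd_2/\pd_1$ is the maximally flat all-pass filter with delay $1/2$ used in \cite{S2}, and $R$ is the unique minimal solution of the Bezout equation. Clearly $r(p)=2^L(1+1/\sqrt2)^{-2L}=(12-8\sqrt2)^L$.

In item (ii) the zeros of $p$ lie in $(-1,0)$, and $|p|\le1$ on $[-1,0]$. For $x\ge1$, the value $T_L(x)$ lies between $\frac12(x+\sqrt{x^2-1})^L$ and $(x+\sqrt{x^2-1})^L$. Therefore
\[
r(p)=\frac{T_L(3)}{T_L(1+\sqrt2)^2}\le4\rho^L,\qquad\rho:=\frac{3+2\sqrt2}{\big(1+\sqrt2+\sqrt{2+2\sqrt2}\,\big)^2}=0.2740\ldots\,.\qedhere
\]
\end{proof}

\section{Entanglement Renormalization Circuits and Examples}

In this section we shall turn the filters into layers of the form \eqref{layer}, prove Theorem~\ref{thm:mera}, and present some examples.

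We need the lattice factorization of orthogonal filter banks (\cite{VH}, see also \cite{HSW}). Let $a$ be a real orthogonal filter supported in $[1-n,n]$, and define $W_a(v\oplus w):=\cS_av+\cS_bw$, with $v$ on the even sites and $w$ on the odd sites. Then $W_a$ is a product of $n$ rounds, each acting on all pairs $(x,x+1)$ with $x$ of a fixed parity, and these parities depend only on $n$. Indeed, for $n\ge2$ the vectors $(a(1-n),a(2-n))$ and $(a(n-1),a(n))$ are orthogonal. So one rotation, applied to all pairs with $x\equiv1-n\pmod 2$, removes both end coefficients. This round commutes with the map $a\mapsto b$, and it reduces $n$ by one.

Following \cite{HSW}, we view the chain as a ladder by means of the unitary operator $\Gamma v:=(v_1,v_2)$, where $v_1(k):=(-1)^kv(2k)$ and $v_2(k):=(-1)^kv(2k+1)$. The hopping operator $v\mapsto v(\cdot+1)+v(\cdot-1)$ has symbol $2\cos\xi$ on the chain. On the ladder it has zero diagonal blocks, and its lower left block has symbol $1-e^{i\xi}$. Thus its eigenvalues on the ladder are $\pm2|\sin(\xi/2)|$, with projections $Q_\pm$, where
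\[
Q_\pm:=\frac12\begin{bmatrix}I&\pm M^*\\ \pm M&I\end{bmatrix}.\qquad\text{We also put}\qquad Q_0:=\frac12\begin{bmatrix}I&I\\I&I\end{bmatrix}.
\]
Since $\Pi_\nu$ is the spectral projection of the hopping operator for $[2\cos\pi\nu,2]$, we obtain
\begin{equation}\label{ladder}
\Gamma\Pi_\nu\Gamma^*=\begin{cases}Q_++Q_-\Pi_\beta,&\nu\ge1/2,\\Q_+-Q_+\Pi_\beta,&\nu\le1/2,\end{cases}\qquad\beta:=|2\nu-1|,
\end{equation}
where $\Pi_\beta$ acts on both legs of the ladder.

Let $a_1,a_2$ be given by Algorithm~\ref{alg}. Put $\mathbf S:=S_1\oplus S_2$, $\mathbf B:=B_1\oplus B_2$ and $(Zv)(x):=(-1)^xv(x)$. We define three maps:
\begin{align*}
\Phi^{\rm e}(X)&:=S_1XS_1^*,\\
\Phi^{\rm f}(X)&:=Z\big(S_1ZXZS_1^*+B_1B_1^*\big)Z,\\
\Phi^{\rm h}(X)&:=\Gamma^*\big(\mathbf S\,\Gamma X\Gamma^*\,\mathbf S^*+\mathbf BQ_0\mathbf B^*\big)\Gamma .
\end{align*}
Periodic signs can be absorbed into the first and the last round. Hence $\Phi^{\rm e}$ and $\Phi^{\rm f}$ are layers of depth $n$, with $Y=0$ and $Y=I$, respectively.

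The map $\Phi^{\rm h}$, which is the circuit of \cite{HSW}, is a layer of depth at most $3n+2$. To see this, let the entries of $Y$ alternate between $1$ and $0$. A first round swaps the sites $4k+1$ and $4k+2$. A second round, on the pairs $(4k+2,4k+3)$, turns $Y$ into $Q_0$. It remains to apply $W_{a_1}$ and $W_{a_2}$ to the two legs. Each of their $n$ rounds is realized on the chain by a swap, a round of gates, and another swap.

\begin{proof}[Proof of Theorem~\ref{thm:mera}]
For item (i), take $K=1$, $p(u)=T_L(2u+1)$ and $\Phi:=\Phi^{\rm h}$. The depth is at most $3(L+1)+2$. By Lemma~\ref{lem:square}, as $J\to\infty$,
\[
\Gamma\Phi^J(X)\Gamma^*=\mathbf S^J\Gamma X\Gamma^*(\mathbf S^*)^J+\sum_{j<J}\mathbf S^j\mathbf BQ_0\mathbf B^*(\mathbf S^*)^j\to\frac12\begin{bmatrix}I&U^*\\U&I\end{bmatrix}
\]
strongly. The limit is a projection because $U$ is unitary. By \eqref{ladder} and Theorem~\ref{thm:scales}, its distance from $\Gamma\Pi_{1/2}\Gamma^*=Q_+$ is $\frac12\|U-M\|\le288\,r(p)\le1200\cdot0.275^L$.

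For item (ii), take $K=L=m$ and $p(u)=(1+u)^m$, and put $\sigma:=(\sqrt3/2)^m$. Then \eqref{Ebound} holds with $\gep=\frac65\sigma$. We first claim that
\begin{equation}\label{lowpass}
\|S_\ell\Pi_{2\beta}S_\ell^*-\Pi_\beta\|\le\sigma,\qquad0\le\beta\le1/3 .
\end{equation}
Indeed, let both operators act on the vectors $(\wh v(\xi),\wh v(\xi+\pi))$ with $|\xi|\le\pi/2$. Both vanish for $|\xi|>\pi\beta$. For $|\xi|\le\pi\beta$ they are the orthogonal projections onto the unit vectors $(\wh{a_\ell}(\xi),\wh{a_\ell}(\xi+\pi))$ and $(1,0)$. The distance between these projections is $|\wh{a_\ell}(\xi+\pi)|$, which is at most $\sigma$ by \eqref{stop}. This proves \eqref{lowpass}.

Next we show that for every $\nu\in[0,1]$ there are $\nu'\in[0,1]$ and $\Phi\in\{\Phi^{\rm e},\Phi^{\rm f},\Phi^{\rm h}\}$ such that
\begin{equation}\label{rg}
\|\Phi(\Pi_{\nu'})-\Pi_\nu\|\le4\sigma .
\end{equation}

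Case 1: $\nu\le1/3$. Take $\Phi^{\rm e}$ and $\nu':=2\nu$, and apply \eqref{lowpass}.

Case 2: $\nu\ge2/3$. Take $\Phi^{\rm f}$ and $\nu':=2\nu-1$. Since $I-\Pi_\nu=Z\Pi_{1-\nu}Z$ for every $\nu$, we have
\[
\Phi^{\rm f}(\Pi_{\nu'})-\Pi_\nu=Z\big(\Pi_{1-\nu}-S_1\Pi_{2(1-\nu)}S_1^*\big)Z,
\]
and \eqref{lowpass} applies again.

Case 3: $1/3<\nu<2/3$. Take $\Phi^{\rm h}$ and $\nu':=2\nu-1/2$. Then $\nu'$ lies on the same side of $1/2$ as $\nu$, and the number $\beta<1/3$ in \eqref{ladder} is doubled. By \eqref{onestep} and \eqref{Ebound},
\[
\|\mathbf SQ_+\mathbf S^*+\mathbf BQ_0\mathbf B^*-Q_+\|=\tfrac12\|E_aS_1^*+E_bB_1^*\|\le\sqrt2\,\gep .
\]
Since $M^*S_2-S_1M^*=-M^*E_aM^*$, we also have $\|\mathbf SQ_\pm-Q_\pm\mathbf S\|=\frac12\|E_a\|$. Together with \eqref{lowpass}, this gives
\[
\|\mathbf SQ_\pm\Pi_{2\beta}\mathbf S^*-Q_\pm\Pi_\beta\|\le\gep/\sqrt2+\sigma .
\]
The sum of the two bounds is less than $4\sigma$. Hence \eqref{rg} holds in all cases.

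Now put $\nu_0:=\nu$ and $\nu_{j+1}:=\nu_j'$, and let $\Phi_j$ be the layer selected for $\nu_j$. The norm $\|\cdot\|_*$ comes from the trace per site. It is therefore invariant under periodic unitary operators and bounded by the operator norm. So \eqref{layer} gives $\|\Phi(X)-\Phi(X')\|_*=2^{-1/2}\|X-X'\|_*$ for periodic $X,X'$. By \eqref{rg}, the numbers $\eta_j:=\|\Phi_j\circ\cdots\circ\Phi_{J-1}(0)-\Pi_{\nu_j}\|_*$ satisfy
\[
\eta_j\le4\sigma+2^{-1/2}\eta_{j+1},\qquad\eta_J:=\|\Pi_{\nu_J}\|_*\le1 .
\]
Consequently $\eta_0\le14\sigma+2^{-J/2}$, which proves item (ii).

For item (iii), we may assume $\theta:=\min(\nu,1-\nu)>0$. Let $x$ be odd and $v:=W\delta_x$. The unit vector $v$ is supported in at most $2D$ consecutive sites, and it is an eigenvector of $\Phi(X)$ with eigenvalue $0$ or $1$. Hence $\eta:=\|(\Phi(X)-\Pi_\nu)v\|$ equals $\|\Pi_\nu v\|$ or $\|(I-\Pi_\nu)v\|$. In either case $\eta^2\ge\frac1{2\pi}\int_I|\wh v|^2$ for an arc $I$ of length $2\pi\theta$. Thus $|\wh v|^2\le2\eta^2/\theta$ on a set $\Omega$ of measure at least $\pi\theta$. By the Tur\'an--Nazarov inequality \cite{N}, every trigonometric polynomial $h$ with at most $k$ terms satisfies $\max|h|\le(C_0/|\Omega|)^{k-1}\sup_\Omega|h|$, with an absolute constant $C_0\ge2\pi$. Therefore
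\[
1\le\max|\wh v|\le\Big(\frac{C_0}{\pi\theta}\Big)^{2D-1}\sqrt{2/\theta}\;\eta .
\]
This is the required bound for the operator norm. It holds for every odd $x$, that is, for half of the sites. So, for periodic $X$, it also bounds $\|(\Phi(X)-\Pi_\nu)W\|_*=\|\Phi(X)-\Pi_\nu\|_*$ from below, after decreasing $c$.
\end{proof}

\begin{example}
Let $K=L=1$ and $p(u)=T_1(2u+1)=2u+1$. Algorithm~\ref{alg} gives
\[
\pd_1(z)=2+z,\qquad\pd_2(z)=1+2z,\qquad s(y)=1+8y,\qquad R(y)=\frac{5+8y}{45}.
\]
The orthogonal filters are $\pa_1(z)=(2+z)\pc(z)$ and $\pa_2(z)=(1+2z)\pc(z)$, where
\[
\pc(z)=\tfrac1{60}(1+z^{-1})\big[5+\sqrt{65}+(5-\sqrt{65})z\big].
\]
For Selesnick's choice $p(u)=1+u$ we obtain instead $\pd_1(z)=(3+z)/2$, $\pd_2(z)=(1+3z)/2$ and $R(y)=(5+6y)/20$.
\end{example}

\begin{example}
Under the Jordan--Wigner transformation, the critical transverse field Ising chain becomes the Majorana chain with Hamiltonian $i\sum_k\gamma_{2,k}(\gamma_{1,k}-\gamma_{1,k+1})$. Its coefficient matrix has symbol $1-e^{i\xi}$, with polar part $M$. So the ground state has covariance $\la i\gamma_{2,k}\gamma_{1,l}\ra=-M(k,l)$. Since our filters are real, $W_{a_1}$ and $W_{a_2}$ define Gaussian circuits on the two families of Majorana operators. Inserting new pairs with covariance $-I$ at each scale, we obtain a scale invariant state with covariance $-U$. For the filters of Theorem~\ref{thm:main}(ii) with $K=1$, each layer has depth $O(L)$, and the covariance error is at most $2400\cdot0.275^L$ in operator norm.
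\end{example}

\begin{example}
Consider nearest neighbor hopping on $\Z^2$ at half filling, which has a Fermi surface. As in \cite{HSW}, we label the two sublattices by $(k_1+k_2,k_1-k_2)$ and $(k_1+k_2+1,k_1-k_2)$, and insert the signs $(-1)^{k_1+k_2}$. The off-diagonal symbol becomes $(1-e^{i\xi_1})(1-e^{i\xi_2})$. So the ground state is $Q_+$ with $M\otimes M$ in place of $M$. The tensor product of our wavelet transforms, which is the branching circuit of \cite{HSW}, produces the projection with $U\otimes U$ in place of $M$. For the filters of Theorem~\ref{thm:main}(ii), the distance between the two projections is
\[
\tfrac12\|U\otimes U-M\otimes M\|\le\|U-M\|\le2400\cdot0.275^L .
\]
\end{example}

\end{document}
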